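# OBSTRUCTIONS TO REAL-ANALYTIC BOUNDARIES FOR FATOU–BIEBERBACH DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1997, Stensønes constructed a Fatou–Bieberbach domain in $\mathbf C^2$ with smooth boundary. We study whether such a boundary can be real-analytic. We show that a smooth boundary component is nowhere real-analytic if its fundamental group is finite, or if it is foliated by copies of $\mathbf C$ and is the support of a diffuse closed positive current. In particular, no Fatou–Bieberbach domain in $\mathbf C^2$ is bounded by a real-analytic copy of $\mathbf R^3$. The general question is not settled here.

## 1. Introduction

A *Fatou–Bieberbach domain* is a proper subdomain of $\mathbf C^2$ which is biholomorphic to $\mathbf C^2$. Throughout the paper, smooth means of class $\mathcal C^\infty$.

The classical examples are attracting basins of automorphisms. For a Hénon map the boundary of such a basin is never of class $\mathcal C^1$, by a result of Bedford and Kim [1]. In contrast, Stensønes [16] proved the following: *There is a Fatou–Bieberbach domain in $\mathbf C^2$ whose boundary is smooth.* (See Globevnik [8] for a related construction.) This leaves open whether the boundary can be real-analytic.

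The smooth boundary of a Fatou–Bieberbach domain is Levi-flat (lemma 2.1), so it is foliated by complex curves, which we call *leaves*. A closed positive $(1,1)$-current on $\mathbf C^2$ supported in the boundary is *diffuse* if it gives no mass to any single leaf. Our main result is the following.

**1.1 Theorem.** *Let $\Omega\subset\mathbf C^2$ be a Fatou–Bieberbach domain with smooth boundary, and let $\Sigma_0$ be a connected component of $\partial\Omega$. Assume that one of the following holds:*

(a) *the fundamental group of $\Sigma_0$ is finite;*

(b) *the leaves of $\Sigma_0$ are biholomorphic to $\mathbf C$, and $\Sigma_0$ is the support of a diffuse closed positive current.*

*Then no nonempty open subset of $\Sigma_0$ is real-analytic.*

The domain is not assumed to be Runge or to arise from an iteration, and nothing is assumed about its shape at infinity.

The current in (b) exists automatically if $\Sigma_0$ has dense leaves and is an increasing union of solid tori fibered by holomorphic discs (remark 3.2). This is the structure one expects of a limit of preimages of faces of bidiscs under shears, as in [16], although we do not verify (b) for that construction.

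Theorem 1.1 is a partial answer. It says nothing about a boundary with infinite fundamental group which has leaves other than $\mathbf C$ or which carries no diffuse closed positive current. The proof also uses in an essential way that the dimension is two.

We shall deduce both cases from a result on general Levi-flat boundaries.

**1.2 Theorem.** *Let $\Omega\subset\mathbf C^2$ be a domain with smooth Levi-flat boundary $\Sigma$, and let $p\in\Sigma$. Assume that*

(i) *$\Sigma$ is real-analytic near $p$,*

(ii) *there is a transversal arc in $\Sigma$ through $p$ such that the leaf through every point of the arc is simply connected, and the leaf through almost every point is biholomorphic to $\mathbf C$, and*

(iii) *there is a diffuse closed positive current $T$ on $\mathbf C^2$ with $p\in\operatorname{supp}T\subset\Sigma$.*

*Then $\Omega$ carries a nonconstant bounded plurisubharmonic function.*

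For example, let $G^+$ be the Green function of a Hénon map and let $c>0$. The boundary of $\{G^+<c\}$ is real-analytic, it is foliated by dense copies of $\mathbf C$ (Hubbard and Oberste-Vorth [10]), and it carries the current $dd^c\max(G^+,c)$. Fornæss [7] showed that this domain is an increasing union of balls with vanishing Kobayashi metric. It is distinguished from $\mathbf C^2$ by the bounded function $G^+$. Theorem 1.2 shows that the existence of such a function is forced by the boundary. We do not assume that the Levi foliation extends to a neighborhood of uniform size, or that $\Sigma$ has a plurisubharmonic defining function.

Our main tool combines results of Il'yashenko [11], Yamaguchi [18] and Nishino [12]. An exposition is given in [3, Section 2].

**1.3 Proposition.** *Let $X$ be a Stein surface with a nonsingular holomorphic foliation by curves, and let $D\subset X$ be an embedded holomorphic disc transverse to the foliation. Suppose that the leaf through $t$ has universal covering $\mathbf C$ for all $t$ in a nonpolar subset of $D$. Then there is a locally biholomorphic map $\Pi\colon D\times\mathbf C\to X$ such that, for every $t\in D$, we have $\Pi(t,0)=t$ and $\Pi(t,\cdot)$ is the universal covering of the leaf through $t$.*

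We also use the theorem of Hanges and Treves [9]: *Let $L$ be a connected complex curve in a smooth real hypersurface of a complex surface. If a CR function on the hypersurface extends holomorphically to a neighborhood of one point of $L$, then it does so at every point of $L$.* This is needed only because we assume analyticity near a single point.

We write $D_\rho$ for the open disc in $\mathbf C$ with center $0$ and radius $\rho$, and we set $D_\rho^-=D_\rho\cap\{\operatorname{Im}t<0\}$ and $I_\rho=(-\rho,\rho)$. The coordinates on $\mathbf C^2$ are $z=(z_1,z_2)$. The operator $dd^c$ is normalized so that $dd^c\log|t|$ is the unit mass at $0$.

We give each leaf the metric induced from $\mathbf C^2$. It is complete, because the hypersurface is closed, and it has nonpositive curvature, because the leaf is a complex curve.

## 2. Some lemmas

The first lemma is well known. For (ii), compare Rosay and Rudin [15].

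**2.1 Lemma.** *Let $\Omega$ be a Fatou–Bieberbach domain.*

(i) *Every bounded plurisubharmonic function on $\Omega$ is constant.*

(ii) *If $\varphi$ is pluriharmonic and $f$ is holomorphic on $\Omega$, and $\int_\Omega|f|^2e^{-\varphi}<\infty$, then $f=0$.*

(iii) *If $\partial\Omega$ is smooth, then it is Levi-flat.*

*Proof.* Part (i) is Liouville's theorem.

For (ii), write $\varphi=2\operatorname{Re}h$ with $h$ holomorphic. The form $fe^{-h}dz_1\wedge dz_2$ pulls back to a square integrable holomorphic $2$-form on $\mathbf C^2$, which must vanish.

For (iii), note that $\Omega$ is pseudoconvex. If $q$ were a strictly pseudoconvex boundary point, its Levi polynomial $P$ would satisfy $P(q)=0$ and $\operatorname{Re}P\le-c|z-q|^2$ on $\overline\Omega$ near $q$, with $c>0$. For small $\epsilon>0$, the function $\max(\operatorname{Re}P,-\epsilon)$, extended by $-\epsilon$, would contradict (i). ∎

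The next lemma is a maximum principle of the kind which underlies the classical theorems of Iversen and Tsuji.

**2.2 Lemma.** *Let $\Gamma$ be a connected Riemann surface which carries a nonconstant bounded holomorphic function. Let $w$ be a holomorphic function and $f$ a bounded harmonic function on $\Gamma$. If the set*
$$\{f\ge\epsilon,\ |w|\le R\}$$
*is compact for all $\epsilon,R>0$, then $f\le0$.*

*Proof.* Let $m$ be the smallest nonnegative number such that $f\le m$ on $\{|w|\le1\}$. For $\eta>0$ put $f_\eta=f-m-\eta\log^+|w|$. The sets $\{f_\eta\ge\epsilon\}$ are compact. If $f_\eta$ were positive somewhere, it would attain its maximum on a compact subset of $\{|w|>1\}$. Since $f_\eta$ is harmonic there, this subset would also be open. This is impossible, because $\Gamma$ is connected and not compact. Letting $\eta\to0$, we get $f\le m$ on $\Gamma$.

Suppose that $m>0$. Then $f$ attains the value $m$, so $f\equiv m$. The hypothesis now says that $w\colon\Gamma\to\mathbf C$ is proper. The symmetric functions of a bounded holomorphic function on the fibers of $w$ are bounded entire functions, hence constants. So every bounded holomorphic function on $\Gamma$ is constant, a contradiction. ∎

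In lemmas 2.3–2.5 we assume the hypotheses of theorem 1.2. Since $\Sigma$ is real-analytic and Levi-flat near $p$, there are holomorphic coordinates $(t,\zeta)$ centered at $p$ in which
$$\Sigma=\{\operatorname{Im}t=0\},\qquad\Omega=\{\operatorname{Im}t<0\}.$$
Let $\tau(t)$ be the point with coordinates $(t,0)$. For real $t$, let $L_t$ be the leaf through $\tau(t)$. Any two transversals at $p$ are related by a smooth holonomy map, so hypothesis (ii) holds for a small real interval $I$ of values of $t$.

**2.3 Lemma.** *There are $\rho>0$ and a locally biholomorphic map $G\colon D_\rho\times\mathbf C\to\mathbf C^2$ such that*

(i) *$G(t,0)=\tau(t)$,*

(ii) *for $t\in I_\rho$, the map $G(t,\cdot)$ is a biholomorphism of $\mathbf C$ onto $L_t$, and*

(iii) *$G^{-1}(\Sigma)=I_\rho\times\mathbf C$ and $G^{-1}(\Omega)=D_\rho^-\times\mathbf C$.*

*Proof.* Let $M=I\times\mathbf R^2$, and define $e\colon M\to\Sigma$ by the exponential maps of the leaves $L_t$ at the points $\tau(t)$. By the Cartan–Hadamard theorem, $e$ maps $M_t=\{t\}\times\mathbf R^2$ diffeomorphically onto $L_t$. Since holonomy maps are local diffeomorphisms, so is $e$.

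Using a normal field of $\Sigma$, extend $e$ to a local diffeomorphism from a connected neighborhood $W$ of $M$ in $M\times\mathbf R$ into $\mathbf C^2$. Give $W$ the pulled back complex structure. Then $M$ is a Levi-flat hypersurface in $W$ with leaves $M_t$, and $t$ is a CR function on $M$.

On $M$ we can write $e^*(dz_1\wedge dz_2)=dt\wedge\alpha$. The restriction of $\alpha$ to each leaf is uniquely determined, closed, and of type $(1,0)$. Its leafwise primitive $\sigma$, normalized by $\sigma(t,0)=0$, is therefore a smooth CR function on $M$.

Both $t$ and $\sigma$ extend holomorphically near $I\times\{0\}$. Indeed, if $dz_1\wedge dz_2=J\,dt\wedge d\zeta$ near $p$, then $\sigma=\int_0^\zeta J\,d\zeta$. By the theorem of Hanges and Treves they extend near every point of $M$. The local extensions are unique, so after shrinking $W$ we may assume that $t$ and $\sigma$ are holomorphic on $W$. The identity
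$$dt\wedge d\sigma=e^*(dz_1\wedge dz_2)\tag{1}$$
holds at the points of $M$, and hence on $W$.

Let $\pi\colon X\to\mathbf C^2$ be the envelope of holomorphy of the Riemann domain $(W,e)$. Thus $X$ is Stein, $\pi$ is locally biholomorphic, and there is a holomorphic map $j\colon W\to X$ with $\pi\circ j=e$ through which all holomorphic functions on $W$ factor. The functions $t,\sigma$ and the identity (1) extend to $X$. In particular $t$ has no critical points on $X$, so it defines a nonsingular foliation. For small $\rho$ the disc $\tau(D_\rho)$ lifts to an embedded transverse disc in $X$.

For $t\in I_\rho$, the map $j$ sends $M_t$ into a leaf $\Lambda_t$ of this foliation. It is a local isometry for the metrics pulled back from $\mathbf C^2$, and $M_t$ is complete. Hence $j\colon M_t\to\Lambda_t$ is a covering. It is injective because $e$ is injective on $M_t$. So $\pi$ maps $\Lambda_t$ biholomorphically onto $L_t$. A subset of $\mathbf R$ of positive length is nonpolar, so proposition 1.3 applies, and $G=\pi\circ\Pi$ satisfies (i) and (ii).

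To prove (iii), note that $G^{-1}(\Sigma)$ is a closed smooth Levi-flat hypersurface in $D_\rho\times\mathbf C$, and that $I_\rho\times\mathbf C$ is one of its components. Let $S$ be the union of the other components. The open set $(D_\rho\times\mathbf C)\setminus S$ is pseudoconvex and contains $D_\rho\times\{0\}$. Put
$$R(t)=\inf\{|w|:(t,w)\in S\}\in(0,\infty].$$
By Hartogs' theorem, $-\log R$ is subharmonic or identically $-\infty$. It equals $-\infty$ on $I_\rho$, hence everywhere, and so $S$ is empty. The images of the two halves of $D_\rho\times\mathbf C$ are connected and miss $\Sigma$, and the last assertion follows from (i). ∎

The map $G$ need not be injective or proper. Nevertheless it can be used to push functions forward. Fix $0<\delta<\rho$, and let $u$ be the harmonic measure of the diameter $I_\delta$ in $D_\delta^-$. For $z\in\Omega$ set
$$v(z)=\sup\{u(t):t\in D_\delta^-,\ w\in\mathbf C,\ G(t,w)=z\},\tag{2}$$
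where the supremum of the empty set is $0$.

**2.4 Lemma.** *The upper semicontinuous regularization $v^*$ is plurisubharmonic on $\Omega$. It satisfies $v^*\ge0$ and $\sup v^*=1$.*

*Proof.* The last assertion is clear. Since $G$ is open, $v$ is lower semicontinuous.

Let $\Delta$ be an affine disc with center $z$ and $\overline\Delta\subset\Omega$, and let $h$ be the Poisson integral of $v|_{\partial\Delta}$. Then $h\ge0$, and $\liminf_{y\to b}h(y)\ge v(b)$ for all $b\in\partial\Delta$. Let $\Gamma$ be a component of the smooth curve
$$\{(t,w)\in D_\delta^-\times\mathbf C:G(t,w)\in\Delta\},$$
and put $f=u(t)-h\circ G$ on $\Gamma$.

Consider a sequence in $\Gamma$ with $f\ge\epsilon$ and $|w|\le R$ which converges to a point $(t,w)\in\mathbf C^2$. We have $G(t,w)\in\overline\Delta\subset\Omega$, so $\operatorname{Im}t<0$. Since $u\ge\epsilon$ along the sequence, $|t|<\delta$. If $G(t,w)$ belonged to $\partial\Delta$, we would get
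$$\limsup f\le u(t)-v(G(t,w))\le0,$$
which is false. Hence $(t,w)\in\Gamma$.

The map $G\colon\Gamma\to\Delta$ is bounded and nonconstant, so lemma 2.2 gives $f\le0$. Taking the supremum over all preimages of $z$, we obtain $v(z)\le h(z)$. Thus $v$ satisfies the sub-mean value inequality on affine discs. By Fatou's lemma, applied to translates of a disc, so does $v^*$. ∎

When the leaves are recurrent, $v^*$ could a priori be identically $1$. We use the current $T$ to exclude this.

The current $G^*T$ is closed, positive, and supported in $I_\rho\times\mathbf C$. By the support theorem [6, Chapter III, §2], it has the form $\int[\{x\}\times\mathbf C]\,d\mu(x)$ for a positive measure $\mu$ on $I_\rho$. By hypothesis (iii), $\mu$ has no atoms and $0\in\operatorname{supp}\mu$. Decreasing $\rho$, while keeping $\rho>\delta$, we may assume that $\mu$ is finite. Put
$$m(x)=\mu((-\rho,x)),\qquad U(t)=\int\log|t-x|\,d\mu(x).$$
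The function $m$ is uniformly continuous, and $U(\bar t)=U(t)$. There is a plurisubharmonic function $\varphi$ on $\mathbf C^2$ with $dd^c\varphi=T$, and therefore
$$\varphi(G(t,w))=U(t)+\operatorname{Re}H(t,w)\tag{3}$$
for some holomorphic function $H$ on $D_\rho\times\mathbf C$.

For $a\in\mathbf C$ let
$$\Gamma_a=\{(s,t,w)\in D_\rho\times D_\rho\times\mathbf C:G(t,w)=G(s,a)\}.$$
This is a closed smooth curve, and $s$ is a local coordinate at each of its points. By lemma 2.3, $\operatorname{Im}s$ and $\operatorname{Im}t$ have the same sign on $\Gamma_a$ and vanish together. The points where they vanish will be called *real*.

**2.5 Lemma.** *Let $q_i=(s_i,t_i,w_i)$, $i=1,2$, be real points of $\Gamma_a$ which lie in the closure of one component of $\Gamma_a\cap\{\operatorname{Im}s<0\}$. Then*
$$m(t_2)-m(t_1)=m(s_2)-m(s_1).$$

*Proof.* Consider the holomorphic function $F=H(s,a)-H(t,w)$ on $\Gamma_a$. By (3),
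$$\operatorname{Re}F=U(t)-U(s)\tag{4}$$
at all nonreal points. For $\operatorname{Im}t<0$ put $\Phi(t)=\int\log(t-x)\,d\mu(x)$, with the argument taken in $(-\pi,0)$. By (4), the function $F-\Phi(t)+\Phi(s)$ is constant on the given component. Since $\mu$ has no atoms, $\operatorname{Im}\Phi$ extends continuously to $I_\rho$, with boundary values $\pi m-\pi\mu(I_\rho)$. It therefore suffices to prove that
$$\operatorname{Im}F(q_1)=\operatorname{Im}F(q_2).\tag{5}$$

Choose a connected, relatively compact open set $N\subset\Gamma_a$ with smooth boundary which contains $q_1$ and $q_2$. Let $N^*$ denote $N$ with the conjugate complex structure. Then
$$A=\bigl\{(q,w')\in N^*\times\mathbf C:G\bigl(\overline{t(q)},w'\bigr)=G\bigl(\overline{s(q)},a\bigr)\bigr\}$$
is a closed analytic subset of $N^*\times\mathbf C$. Since $G$ is locally biholomorphic, $A$ is locally contained in a holomorphic graph over $N^*$. So each point of $A$ is either isolated or has a neighborhood in $A$ which is such a graph.

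Near $q_1$ the curve $\Gamma_a$ has the form $t=g(s)$, $w=k(s)$. The function $g$ is real on the real axis, so $\overline{g(s)}=g(\bar s)$. Hence $A$ contains the graph $w'=k(\overline{s(q)})$ over a neighborhood of $q_1$. Let $A_0$ be the component of $A$ which contains this graph. It is a Riemann surface.

The functions $\overline F$ and $F'=H(\bar s,a)-H(\bar t,w')$ are holomorphic on $A_0$. By (3) and (4), over the nonreal points we have
$$\operatorname{Re}F'=U(\bar t)-U(\bar s)=U(t)-U(s)=\operatorname{Re}\overline F.$$
Thus $F'-\overline F$ is constant on $A_0$.

If $(q,w')\in A_0$ and $q$ is real, then $w'=w(q)$, because $G(t,\cdot)$ is injective for real $t$. At such a point $F'-\overline F=2i\operatorname{Im}F(q)$. Consequently $\operatorname{Im}F(q)=\operatorname{Im}F(q_1)$ for every real point $q$ in the projection of $A_0$ to $N$.

If (5) fails, this projection misses a small compact arc $\beta\subset N$ of real points around $q_2$. Let $\omega$ be the continuous function on $\overline N$ which equals $1$ on $\beta$, vanishes on $\partial N$, and is harmonic elsewhere. Then $f(q,w')=\omega(q)$ is a positive bounded harmonic function on $A_0$. The sets $\{f\ge\epsilon,\ |w'|\le R\}$ are compact, since $A_0$ is closed in $N^*\times\mathbf C$. The holomorphic function $\bar s$ on $A_0$ is bounded and nonconstant. This contradicts lemma 2.2. ∎

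The remaining two lemmas are needed for case (a). The first combines Novikov's theorem with a known argument for foliations with nonpositively curved leaves; compare Stuck [17].

**2.6 Lemma.** *Let $\Sigma_0\subset\mathbf C^2$ be a closed, connected, smooth Levi-flat hypersurface with finite fundamental group. Then each leaf is simply connected and meets each flow box in at most one plaque.*

*Proof.* We first show that there are no vanishing cycles. Let $\gamma_r$, $0\le r\le1$, be a smooth family of loops, each lying in a leaf, such that $\gamma_r$ is null-homotopic in its leaf for $r>0$. We must show that the same is true of $\gamma_0$.

For $r>0$, lift $\gamma_r$ to a loop in the universal covering of its leaf, and fill it by geodesic segments issuing from one of its points. Since the curvature is nonpositive, this gives maps of the closed disc into the leaves which extend $\gamma_r$ and have uniformly bounded Lipschitz constants. Along a sequence $r\to0$ they converge uniformly to an extension of $\gamma_0$. A sufficiently small connected piece of the disc is sent by each of these maps into a single plaque of a fixed flow box, so the same holds for the limit. Hence $\gamma_0$ is null-homotopic in its leaf.

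By Novikov [13] (see also [4, Chapter VII] and [5, Chapter 9]), a smooth transversely orientable foliation of codimension one has a vanishing cycle if it has a null-homotopic closed transversal, or if the fundamental group of some leaf does not inject into that of the manifold. This part of Novikov's theorem concerns only the image of a compact disc and does not require the manifold to be compact.

Since $\pi_1(\Sigma_0)$ is finite, it follows that there are no closed transversals and that the leaves have finite fundamental groups. The leaves are open surfaces, so they are simply connected. A leaf containing two plaques of one flow box would give rise to a closed transversal. ∎

In the situation of lemma 2.6, the leaves are closed complex curves in $\mathbf C^2$ with locally uniformly bounded area. Let $\tau\colon I\to\Sigma_0$ be a transversal arc in a small flow box, and let $L_t$ be the leaf through $\tau(t)$. For each compact set $E\subset I$,
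$$T_E=\int_E[L_t]\,dt\tag{6}$$
is then a diffuse closed positive current on $\mathbf C^2$, supported in $\Sigma_0$.

The next proof solves a $\bar\partial$-equation whose right side is carried by complex curves. This device comes from Berndtsson's proof [2] of the Ohsawa–Takegoshi theorem [14].

**2.7 Lemma.** *Suppose in addition that $\Sigma_0$ is a component of the smooth boundary of a Fatou–Bieberbach domain $\Omega$. Then $L_t$ is biholomorphic to $\mathbf C$ for almost every $t\in I$.*

*Proof.* Let $f_{n,t}$ be the Riemann map from the geodesic disc in $L_t$ with center $\tau(t)$ and radius $n$ onto the unit disc. Normalize it so that it vanishes at $\tau(t)$ and has positive derivative along a fixed smooth field of tangent vectors to the leaves. These maps depend continuously on $t$. As $n\to\infty$ they converge to a function $f_t$ on $L_t$, which is $0$ if $L_t\cong\mathbf C$ and is a Riemann map otherwise. Thus $f_t$ is a Borel family.

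Suppose that the lemma is false. Choose a compact set $E\subset I$ of positive length such that $f_t$ is a Riemann map for all $t\in E$. Let $\varphi$ be plurisubharmonic on $\mathbf C^2$ with $dd^c\varphi=T_E$. It is pluriharmonic on $\Omega$.

We claim that $\varphi|_{L_t}$ is harmonic. In a small bidisc in which the plaques are disjoint graphs $z_2=g_x(z_1)$, the function $\varphi$ differs by a pluriharmonic function from
$$\int\log|z_2-g_x(z_1)|\,d\mu'(x),$$
where $\mu'$ is a finite measure without atoms. By Harnack's theorem its restriction to a plaque is harmonic or identically $-\infty$. Near $\tau(t)$ the measure $\mu'$ has bounded density and $|g_x-g_y|\ge c|x-y|$, so the restriction is finite there. Since $L_t$ is connected, the claim follows.

For $t\in E$ write $\varphi|_{L_t}=2\operatorname{Re}h_t$, where $h_t$ is holomorphic and $h_t(\tau(t))$ is real. The forms $\alpha_t=e^{h_t}df_t$ are holomorphic and nowhere zero, and they form a Borel family. The integral $\int_{L_t}|\alpha_t|^2e^{-\varphi}$ is finite and independent of $t$. Define a $\bar\partial$-closed $(0,1)$-current $\beta$ on $\mathbf C^2$ by
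$$dz_1\wedge dz_2\wedge\beta=\int_E\alpha_t\wedge[L_t]\,dt.$$
Let $\nu$ be the integral over $E$ of the area measures of the curves $L_t$, and let $\lambda$ be a $(1,0)$-form of unit length along $\Sigma_0$ which annihilates the leaves. Then
$$i\partial\bar\partial\varphi=c\,i\lambda\wedge\bar\lambda\;\nu,\qquad\beta=b\,\bar\lambda\,\nu,\qquad\int|b|^2e^{-\varphi}\,d\nu<\infty,\tag{7}$$
where $c>0$ is a constant and $b$ is a function which is nonzero $\nu$-almost everywhere.

Let the subscript $\epsilon$ denote convolution with a standard radial mollifier supported in the ball of radius $\epsilon$. By (7) and the Cauchy–Schwarz inequality,
$$|\beta_\epsilon(\bar\xi)|^2\le C\,(|b|^2\nu)_\epsilon\sum_{j,k}\frac{\partial^2\varphi_\epsilon}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k,\qquad\xi\in\mathbf C^2.$$
On any ball $B$, Hörmander's theorem (see [6, Chapter VIII]) now gives a solution of $\bar\partial\theta^\epsilon=\beta_\epsilon$ with
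$$\int_B|\theta^\epsilon|^2e^{-\varphi_\epsilon}\le C\int_B(|b|^2\nu)_\epsilon\,e^{-\varphi_\epsilon},\tag{8}$$
where $C$ is independent of $B$ and $\epsilon$.

We estimate the right side. Fix a compact set. A ball of radius $r$ centered in it meets only plaques belonging to a transversal interval of length $O(r)$, and it meets each of them in a set of area $O(r^2)$. The transverse measures have no atoms, so the $\nu$-measure of the ball is $o(r^2)$, uniformly. The Riesz representation of $\varphi$ gives, for $z$ in a fixed bounded neighborhood of $\overline B$,
$$|\nabla\varphi_\epsilon(z)|\le C_B+C_B\int_{|y-z|\le1}\frac{d\nu(y)}{(|y-z|+\epsilon)^3}=o(1/\epsilon).$$
Hence, for small $\epsilon$,
$$\varphi_\epsilon(z)\ge\varphi_\epsilon(y)-1\ge\varphi(y)-1,\qquad z\in B,\quad|y-z|\le\epsilon.$$
By Fubini's theorem, the right side of (8) is then at most $3C\int|b|^2e^{-\varphi}d\nu$.

The functions $\varphi_\epsilon$ decrease to $\varphi$. Taking weak limits, first as $\epsilon\to0$ and then as $B$ increases to $\mathbf C^2$, we obtain a function $\theta\in L^2_{\rm loc}(\mathbf C^2)$ with
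$$\bar\partial\theta=\beta,\qquad\int_{\mathbf C^2}|\theta|^2e^{-\varphi}<\infty.$$
It is holomorphic on $\Omega$, so it vanishes there by lemma 2.1.

Let $V$ be a thin two-sided neighborhood of the flow box containing $\tau(I)$. The set $V'=V\setminus\bigcup_{t\in E}L_t$ is open, has full measure in $V$, and meets $\Omega$. It is connected, since the two sides of $\Sigma_0$ are joined across the plaques with $t\in I\setminus E$. As $\theta$ is holomorphic on $V'$, it vanishes almost everywhere in $V$. Thus $\beta=0$ on $V$, which contradicts (7). ∎

## 3. Proofs of theorems 1.1 and 1.2

We begin with theorem 1.2 and keep the notation of lemmas 2.3–2.5. Put $s_0=-i\delta/2$ and $z_0=G(s_0,0)\in\Omega$. By lemma 2.4, the function $v^*$ is bounded and plurisubharmonic, with supremum $1$. Theorem 1.2 therefore follows from the next lemma.

**3.1 Lemma.** *We have $v^*(z_0)<1$.*

*Proof.* The function $m$ is continuous, nondecreasing, and nonconstant on $I_\delta$. Choose nondegenerate compact intervals $J_1,J_2\subset I_\delta$ and a number $\kappa>0$ such that
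$$m(y)-m(x)\ge2\kappa,\qquad x\in J_1,\quad y\in J_2.\tag{9}$$
Then choose $0<\eta<\rho-\delta$ such that
$$|m(y)-m(x)|\le\kappa,\qquad x,y\in I_\rho,\quad|x-y|\le2\eta.\tag{10}$$
For $i=1,2$, let $h_i$ be a continuous function on the closure of $D_\delta^-$ which is harmonic with values in $(0,1)$ in the interior and vanishes on $\partial D_\delta^-\setminus J_i$. Let $k$ be the harmonic measure of the semicircle in $D_\eta^-$.

Suppose that $v^*(z_0)=1$. Since $G$ is locally biholomorphic at $(s_0,0)$, it follows from (2) that there are sequences with
$$G(t'_n,w'_n)=G(s'_n,a_n),\qquad(s'_n,a_n)\to(s_0,0),\qquad t'_n\in D_\delta^-,\qquad u(t'_n)\to1.$$
The last condition implies that $\operatorname{Im}t'_n\to0$. Hence $k(i\operatorname{Im}t'_n)\to0$, whereas $h_i(s'_n)\to h_i(s_0)>0$. Fix $n$ so large that
$$h_i(s'_n)>k(i\operatorname{Im}t'_n),\qquad i=1,2,$$
and write $a=a_n$ and $x=\operatorname{Re}t'_n$. Let $\Gamma$ be the component of
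$$\{(s,t,w)\in\Gamma_a:s\in D_\delta^-,\ t-x\in D_\eta^-\}$$
which contains $(s'_n,t'_n,w'_n)$.

The bounded harmonic function $f_i=h_i(s)-k(t-x)$ on $\Gamma$ is positive at this point. By lemma 2.2 there is a sequence in $\Gamma$, without accumulation points in $\Gamma$, along which $w$ is bounded and $f_i\ge\epsilon$ for some $\epsilon>0$. Since $\delta+\eta<\rho$, a subsequence converges to a point $q_i=(s_i,t_i,w_i)\in\Gamma_a$. For this point we have $s_i\in\partial D_\delta^-$ or $t_i-x\in\partial D_\eta^-$.

If $q_i$ were not real, one of these two numbers would lie on the corresponding open semicircle. Then $h_i\to0$ or $k\to1$ along the sequence, which is incompatible with $f_i\ge\epsilon$. So $q_i$ is real. Moreover $h_i(s_i)\ge\epsilon$, and hence
$$s_i\in J_i,\qquad|t_i-x|\le\eta,\qquad i=1,2.$$

Both points lie in the closure of the connected set $\Gamma\subset\Gamma_a\cap\{\operatorname{Im}s<0\}$. By (9), lemma 2.5 and (10),
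$$2\kappa\le m(s_2)-m(s_1)=m(t_2)-m(t_1)\le\kappa.$$
This contradiction proves the lemma, and with it theorem 1.2. ∎

We now prove theorem 1.1. By lemma 2.1 the boundary of $\Omega$ is Levi-flat. Suppose that $\Sigma_0$ is real-analytic near a point $p$.

In case (b), the hypotheses of theorem 1.2 hold at $p$ by assumption.

In case (a), take a small transversal arc $\tau$ with $\tau(0)=p$. Hypothesis (ii) holds by lemmas 2.6 and 2.7. Hypothesis (iii) holds for the current (6), where $E$ is a compact interval with $0$ in its interior.

In both cases $\Omega$ carries a nonconstant bounded plurisubharmonic function, contrary to lemma 2.1. This completes the proof of theorem 1.1. ∎

**3.2 Remark.** Suppose that $\Sigma_0$ is the union of compact solid tori $S_j$, each contained in the interior of the next, and that $S_j$ fibers over a circle $C_j$ with fibers which are closed discs in leaves. Suppose also that all leaves are dense in $\Sigma_0$. Then $\Sigma_0$ is the support of a diffuse closed positive current.

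Indeed, the inclusions induce coverings $C_j\to C_{j+1}$, say with $d_j$ sheets. Since a leaf meets $S_1$ in infinitely many fibers, $d_1\cdots d_j\to\infty$. Put a measure of mass $(d_1\cdots d_{n-1})^{-1}$ on $C_n$, pull it back to the circles $C_j$ with $j<n$, and pass to weak limits along a diagonal subsequence. We obtain measures $\mu_j$ of mass $(d_1\cdots d_{j-1})^{-1}$ such that $\mu_j$ is the pullback of $\mu_{j+1}$. An atom of $\mu_j$ would give an atom of the same mass for every later measure, so there are no atoms.

Integrating the fibers of $S_j$ against $\mu_j$ defines a nonzero diffuse closed positive current on $\mathbf C^2$. Its support is a closed union of leaves, hence all of $\Sigma_0$. Thus, for a boundary component of this kind, condition (b) only requires that the leaves be biholomorphic to $\mathbf C$.
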